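\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\ra}{\rightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\h}{\#}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\lcs}{\operatorname{lcs}}

\title{Termination of one string rewrite rule:\\ the confluent case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that termination is decidable for confluent string rewriting
systems with one rule, and that every such system that does not terminate
has a loop. This covers all rules whose left-hand side does not overlap
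itself, whatever the right-hand side. It settles the confluent case of the
one-rule termination problem and of the one-rule loop problem (Problems 21
and 95 of the RTA list). Innermost, outermost and weak termination are
decidable for the same systems. Normalization is modeled by a recursive
function that keeps only the part of a normal form that can still be
rewritten. We show that the values of this function carry a single counter,
unless both sides of the rule are built on a common period, and we decide
termination in both situations.
\end{abstract}

\section{Introducing the problem}

Methods for proving termination of rewriting are incomplete in general, since
the property is undecidable. This also holds under strategies. The inductive
method of Gnaedig and Kirchner~\cite{GK}, for instance, handles innermost,
outermost and local strategies by alternating narrowing with an abstraction
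of normal forms, and its proof trees may be infinite. It is then natural to
ask for which systems termination can actually be decided.

The number of rules has to be very small. Termination is undecidable for one
left-linear term rewrite rule~\cite{Dau}, and for three string rewrite
rules~\cite{MS}. For one string rule $l\ra r$, the question is an old one. It
is recorded with Problem~21 of the RTA list~\cite{RTA}; see~\cite{Der05} for
its history and~\cite{Kf} for a recent statement. Problem~95 of the same list
asks whether such a rule can be non-terminating without having a
\emph{loop} $w\ra^+uwv$. With two rules this is possible~\cite{GZ}.

Positive answers are known for restricted rules. Kurth~\cite{Ku}
characterized loops of length at most three. Zantema and Geser~\cite{ZG}
treated the rules $0^p1^q\ra1^r0^s$, and S\'enizergues~\cite{Se} all rules
with left-hand side $0^p1^q$; see also~\cite{KKS}. Termination is decidable
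when some letter of $r$ does not occur in $l$~\cite{Mc}, when some letter of
$l$ occurs no more often in $r$ than in $l$~\cite{Ge02}, when $l$ and $r$
have one pair of overlaps~\cite{Ge03}, and when the ways in which $r$ can be
completely consumed are limited~\cite{MG}.

Confluence of one rule is decidable~\cite{Wr}. Shikishima-Tsuji, Katsura and
Kobayashi~\cite{SKK,KKS} studied termination of confluent rules and reduced
it to the case where $l$ does not overlap itself. To our knowledge, this case
has remained open. In this paper we solve it: \emph{termination of a
confluent one-rule string rewriting system is decidable, and is equivalent to
the absence of loops.}

To show the idea, consider the rule $aab\ra babaa$. In a normal form, only a
suffix made of prefixes of $aab$ can be rewritten after letters are added on
the right. Let $F(n)$ be this suffix for the normal form of $a^{2n}r$, so
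that $F(0)=aa$. For $n>0$, we have $a^{2n}r\ra a^{2n-2}r\cdot ab\cdot aa$.
Suppose that $F(n-1)=a^{2n}$. Its last letter and the factor $ab$ form a
redex, which leads to $F(n-1)$ a second time. Then $aa$ is appended, so
$F(n)=a^{2n+2}$, and the rule terminates. As in~\cite{GK}, we reason by
induction on abstracted normal forms, but here the abstraction is exact.

For an arbitrary rule, the values of $F$ are products of suffixes of $r$,
that we call tokens. Our main structural result says that there is only one
token, unless $l$ and $r$ are built on a common period. Having one token does
not settle the question, since the recursion is nested. We show that, when
the rule terminates, its behavior can be described in Presburger arithmetic
well enough to prove termination.

Section~\ref{s:back} gives the background, and Section~\ref{s:eval} defines
the function $F$. Section~\ref{s:struct} states the structure theorem.
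Sections~\ref{s:thin} and~\ref{s:per} deal with its two cases, and
Section~\ref{s:main} assembles the decision procedure. The proofs of the
intermediate results are in the appendix.

\section{The background}\label{s:back}

A rule $l\ra r$, with $l\neq\eps$, rewrites $ulv$ into $urv$. We write
$w[p:q]$, $w[:q]$ and $w[q:]$ for the factors of $w$ delimited by positions
$0\le p\le q\le|w|$, and $u^{-1}w$, $wu^{-1}$ for the removal of a prefix or
of a suffix. Two words are \emph{comparable} if one is a prefix of the other.
The length of their longest common suffix is denoted by $\lcs$. A factor is
\emph{inner} if it has an occurrence touching neither end. A \emph{border} is
a nonempty proper prefix that is also a suffix. Two occurrences of an
unbordered word cannot overlap. We use the usual facts that commuting words
are powers of the same primitive word, and that a primitive word $\theta$
occurs in $\theta^\omega$ only at multiples of $|\theta|$.

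If $l$ is a factor of $r$, the rule loops. If $|r|\le|l|$ and $r\ne l$, it
terminates, by length or by a lexicographic ordering. In the other cases we
use the following known results.

\begin{description}
\item[Confluence~\cite{Wr}.] The rule is confluent iff every border of $l$ is
a border of $r$.
\item[Removing borders~\cite{SKK}.] A confluent rule can be recoded into a
rule with an unbordered left-hand side. We recall how. Let $u$ be the longest
border of $l$. Cut every word after each occurrence of $u$, and regard the
factors between consecutive cuts as letters. Then $l=uL$ and $r=uR$, and $L$
is unbordered by maximality of $u$. What lies before the first cut or after
the last one never changes. The steps of $l\ra r$ are exactly those of
$L\ra R$, so termination is preserved, and a loop of $L\ra R$ gives a loop of
$l\ra r$.
\item[Forward closures~\cite{Der81,GHW}.] The rule terminates iff it
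terminates on the least set that contains $r$, is closed under rewriting, and
contains $wr$ whenever it contains $w\beta$, with $\beta$ a nonempty proper
prefix of $l$.
\end{description}

Until Section~\ref{s:main}, and in the appendix, \emph{$l$ is unbordered,
$|r|>|l|$, and $l$ is not a factor of $r$.} Distinct redexes are then
disjoint, and their contractions commute. Hence a word that has a normal form
terminates, and this normal form is unique.

Let $P$ and $S$ be the sets of nonempty proper prefixes and suffixes of $l$.
Their unbordered elements are called \emph{atoms}. The following facts are
immediate consequences of $l$ being unbordered. Each has a mirror version,
which we use under the same name.

\begin{enumerate}
\item[(F1)] If an occurrence of a word of $S\cup\{l\}$ has its last letter in
an occurrence of $w\in P$, it begins strictly after $w$ begins. In
particular, no word of $P^*$ begins with a word of $S$, and appending a word
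of $P^*$ creates no redex.
\item[(F2)] $S^*$ is closed under suffixes. Its atoms form a prefix code that
generates it. An occurrence of an atom of $S$ in a word of $S^*$ lies within
one atom of that word.
\end{enumerate}

\section{The evaluation process}\label{s:eval}

\subsection{Decomposing the right-hand side}

Let $\sigma$ be the longest prefix of $r$ in $S^*$, and $\pi$ its longest
suffix in $P^*$. They cannot overlap, so
\[ r=\sigma\mu\pi. \]
When $\sigma$ and $\pi$ are nonempty, let $\h$ be the longest atom of
$\sigma$. Note that $\h$ is a word, not necessarily a letter. Reversing both
sides of the rule if needed, we suppose that \emph{no atom of $\pi$ is longer
than $\h$}. A word is \emph{clean} if $\h$ does not occur in it. By (F1), no
occurrence of $\h$ ends in a copy of $\pi$.

\begin{proposition}\label{p:norm}
The rule terminates, unless both of the following hold:
\begin{enumerate}
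\item[(i)] $l$ is the product of a nonempty factor of $\pi$ and a nonempty
factor of $\sigma$;
\item[(ii)] $\sigma\mu$ is not an inner factor of $l$.
\end{enumerate}
\end{proposition}

We assume (i) and (ii) from now on. Let $E\ge1$ be the number of occurrences
of $\h$ in $l$. Cutting a word after each $\h$ gives its \emph{entries}. For
$l$, we write
\[ l=HA,\qquad A=U_1\cdots U_{E-1}, \]
where $H,U_1,\dots,U_{E-1}$ are the entries. By (i), $A$ is a factor of
$\sigma$.

\subsection{Abstracting normal forms}

A \emph{step} is a word $x\in P$ such that $x^{-1}l$, the \emph{head} of $x$,
is a prefix of $r$. Since redexes do not overlap, the set $X$ of steps is a
suffix code. Words of $X^*$ are called \emph{arguments}, and $\arg(w)$ is the
longest suffix of $w$ in $X^*$.

\begin{definition}[evaluation function]
The partial function $F:X^*\ra P^*$ is given by $F(\eps)=\pi$ and, for
$x\in X$, by the following computation of $F(dx)$.
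\begin{enumerate}
\item Set $u:=F(d)$ and $q:=|l|-|x|$.
\item While $l=\beta z$ for a nonempty suffix $\beta$ of $u$ and a nonempty
prefix $z$ of $r[q:]$, set $u:=F(\arg(u\beta^{-1}))$ and $q:=q+|z|$.
\item Let $t=r[q:]$. Return $ut$ if $ut\in P^*$, and $\pi$ otherwise.
\end{enumerate}
The calls made in (2) are the \emph{later calls}. The words $\beta$ and $z$,
which are unique, are the \emph{pop} and the \emph{piece}. The values of $q$
are the \emph{cuts}, and $t$ is the \emph{token}. The call is \emph{live} if
$ut\in P^*$.
\end{definition}

Every cut is the end of an atom of $\sigma$, so every token ends with
$\mu\pi$.

\begin{lemma}\label{l:F}
Let $w$ be irreducible. Then $wr$ terminates iff $F(\arg(w))$ is defined, and
this value is then the longest suffix in $P^*$ of the normal form of $wr$. If
$F(d)$ calls $F(d')$, then $dr$ rewrites in at least one step to a word
containing $d'r$. Finally, $F$ is monotone for the suffix ordering.
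\end{lemma}

So the rule loops as soon as the computation of some $F(d)$ makes, at any
depth, a call whose argument ends with $d$.

\subsection{Stacks}

\begin{definition}[closed set of tokens]
Let $\T$ be a set of words $t=r[q:]$, with $q\le|\sigma|$ and $\pi t\in P^*$.
A \emph{stack} is a word $\pi t_1\cdots t_n$ with $t_i\in\T$. An argument $d$
is \emph{admissible} if $dw$ is a suffix of a stack for some nonempty
$w\in P^*$. The set $\T$ is \emph{closed} if, in computations on admissible
arguments, all live calls have their token in $\T$.
\end{definition}

If $\T$ is closed, these computations only return stacks and only call
admissible arguments. A set of arguments is \emph{adequate} if it is closed
under calls, and if the rule terminates whenever $F$ is defined on the whole
set.

\begin{lemma}\label{l:adequate}
If $\T$ is closed, the set of admissible arguments is adequate.
\end{lemma}

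An \emph{offset} is a nonempty suffix of $\pi$ that belongs to $P^*$. We
identify it with the position where it begins, in any copy of $\pi$. In a
stack, the steps of an admissible argument begin and end at offsets.

\section{The structure theorem}\label{s:struct}

For $\T=\emptyset$, there are finitely many admissible arguments. Run $F$ on
them. As long as no call is live, all calls are again among them. So one of
three things is observed: an argument calls itself, and the rule loops; all
computations end without a live call, and the rule terminates; or there is a
first live call. \emph{We now assume the last case, and call its token $t$.}

\begin{definition}[periodic rule]
The rule is \emph{periodic} if $l=\beta\theta^m$, where $m\ge2$, $\beta$ is a
nonempty suffix of $\pi$, $\theta$ is primitive and ends with $\h$, and
$\sigma\mu$ is a factor of $\theta^\omega$. We then write $\theta'$ for what
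follows the last $\theta$ in $\sigma\mu$, and $V=\theta'\pi$.
\begin{itemize}
\item It is \emph{of the first kind} if there is a word $W$ shorter than
$\theta$ such that $W\sigma\mu$ is a prefix of $\theta^\omega$, and $Ww$ is a
power of $V$ for some offset $w$.
\item It is \emph{of the second kind} if it is not of the first kind,
$H=\beta\theta$, and $\sigma\mu=e\theta^k\theta'$, where $k\ge m$ and $e$ is
a nonempty common suffix of $\beta$ and $\theta$.
\end{itemize}
\end{definition}

These conditions can be checked by inspecting $l$ and $r$.

\begin{theorem}\label{t:struct}
Either $\{t\}$ is closed, or the rule is periodic of the first or of the
second kind.
\end{theorem}

Two calls with different tokens cut $r$ at disjoint sets of positions. The
proof compares these two factorizations where the head of the first live call
ends, and extracts the period $\theta$ from their overlap.

\section{The thin case}\label{s:thin}

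A \emph{chain} is a sequence of steps that is finite, or infinite to the left
and ultimately periodic. A step is \emph{productive} if it ends an admissible
argument whose call is live.

\begin{definition}[thin rule]
The rule is \emph{thin} if there are a closed set $\T$ and a finite set
$\Omega$ of chains, closed under deleting the last step, such that the finite
suffixes of these chains are admissible and form an adequate set, and one of
the following holds:
\begin{enumerate}
\item[(a)] no prefix of $l$ has the form $ut'$, with $u$ a nonempty suffix of
a stack and $t'\in\T$;
\item[(b)] the infinite chains of $\Omega$ made of productive steps, if any,
are the shifts of one purely periodic chain.
\end{enumerate}
\end{definition}

\begin{theorem}\label{t:thin}
A thin rule terminates iff it has no loop. Given $\Omega$, this is decidable.
\end{theorem}

\begin{proposition}\label{p:single}
If $\{t\}$ is closed, the rule is thin, and $\Omega$ is computable.
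\end{proposition}

\begin{example}
For $aab\ra babaa$, we have $\sigma=b\cdot ab$, $\pi=t=aa$ and $X=\{aa\}$. The
only infinite chain is $\cdots aa\cdot aa$, and the computation in the
introduction proves termination. For $aab\ra babaaa$, we have $\pi=aaa$. The
computation of $F(aa)$ pops $a$ and calls $F(aa)$, so this rule loops.
\end{example}

\section{The periodic case}\label{s:per}

For a periodic rule, we take $\T=\{\theta^jV\mid 0\le j<m\}$. The tokens with
$j>0$ are called \emph{walls}.

\begin{proposition}\label{p:second}
A periodic rule of the second kind is thin, and $\Omega$ is computable.
\end{proposition}

For the first kind, the arguments need not lie on finitely many chains. But
all pops are equal to $\beta$, which allows a direct analysis.

\begin{proposition}\label{p:first}
A periodic rule of the first kind terminates iff it has no loop, and this is
decidable.
\end{proposition}

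\begin{example}
Zantema's rule $aabb\ra bbbaaa$ is of the first kind, with $\beta=aa$,
$\theta=b$, $V=aaa$ and $W=\eps$. It falls under Case~4 of
Appendix~\ref{a:first}. There it is enough to compute
$F(aa\cdot aa\cdot aa)=a^3(ba^3)^3$ and $F(aab\cdot aa\cdot aa)=a^6(ba^3)^2$,
and we recover its termination~\cite{ZG}.
\end{example}

\section{The termination theorem}\label{s:main}

\begin{theorem}\label{t:main}
A confluent one-rule string rewriting system terminates iff it has no loop,
and this is decidable.
\end{theorem}

\begin{proof}
Treat the trivial cases of Section~\ref{s:back}, remove the borders of $l$,
and treat the trivial cases again. Test the conditions of
Proposition~\ref{p:norm}, and run $F$ as in Section~\ref{s:struct}. If this
gives no answer, it gives $t$. If the rule is periodic of the first kind,
apply Proposition~\ref{p:first}. Otherwise it is thin, by
Theorem~\ref{t:struct} and Propositions~\ref{p:single} and~\ref{p:second},
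and Theorem~\ref{t:thin} applies.
\end{proof}

The recoding of Section~\ref{s:back} preserves single steps. So for a
confluent rule, a word with a normal form terminates. This gives the first
part of the next statement. The second part uses decidability of confluence.

\begin{corollary}
Innermost, outermost and weak termination are decidable for confluent
one-rule string rewriting systems. It is decidable whether an arbitrary
one-rule string rewriting system is both confluent and terminating.
\end{corollary}

\section{Conclusion}

A confluent string rule cannot run forever without repeating itself, and its
termination can be decided. The reason is that its normal forms are very
rigid: the part of them that can still be rewritten is essentially a counter,
except when the two sides of the rule share a period.

Two questions remain. The procedure searches for a loop and for a certificate
in parallel, and we have given no bound on its cost. Non-confluent rules are
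not covered. For them, the choice of a redex matters, so that termination may
depend on the strategy, and fact (F1) is lost.

\appendix
\section*{APPENDIX}

\section{The evaluation lemmas}

The next lemma only uses condition (i) of Proposition~\ref{p:norm}. Since $A$
is a factor of $\sigma$, its atoms are no longer than $\h$, and each $\h$ in
$A$ is one of them.

\begin{lemma}
Let $E\ge2$.
\begin{enumerate}
\item[(F3)] An occurrence of a prefix of $l$, possibly $l$ itself, that
contains the last letter of an occurrence of $H$ begins where this $H$
begins.
\item[(F4)] Let $\sigma_0$ be a clean suffix of $\sigma$ made of whole atoms,
and $\pi'$ a prefix of $\pi$. Suppose that $\sigma_0\mu\pi'=\zeta w$ with
$\zeta\in S$, and that $U=we$ is an entry of $A$, with $e$ a nonempty proper
suffix of $\h$. Then $\sigma_0$ is not a prefix of $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(F3) By (F1), the occurrence contains the $\h$ that ends $H$. It cannot begin
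after $H$, by definition of $H$. If it began before, $l$ would contain a
second $H$, beginning in $\h A\in S^*$. By (F1), $H$ would be shorter than an
atom of $\h A$, which is false.

(F4) By maximality of $\sigma$, we have $\sigma_0=\zeta\sigma_1$, and $U$
begins with the atoms of $\sigma_1$. Again by maximality, the next atom of
$U$ is not a prefix of $\mu\pi'$, so it ends in $e$. The last atom of $U$ is
$\h$, which begins before $e$. Hence $U=\sigma_1\h$. A clean prefix of $U$ in
$S^*$ is then a prefix of $\sigma_1$, whereas $\sigma_0$ is longer.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:norm}]
Take an infinite derivation. After some time, no letter of the initial word
is rewritten. Call \emph{remnant} what is left, if anything, of a copy of $r$
produced by a rewrite step. Since $l$ is not a factor of $r$, a copy loses
words of $S$ on the left and words of $P$ on the right, until it disappears.
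So a remnant is some $r[i:j]$ with $i\le|\sigma|$ and $j\ge|\sigma\mu|$. Of
two adjacent remnants, the younger is intact at their junction.

If (i) fails, every late redex contains a whole remnant. The number of
remnants is then bounded, and so is the length of the word. This is
impossible, since $|r|>|l|$.

Suppose that (i) holds and (ii) fails. Then $\sigma$ contains at least $E-1$
occurrences of $\h$, and $\sigma\mu$ at most $E-1$. So $E\ge2$ and
$\sigma=\sigma'A\sigma_0$, with $\sigma'$ and $\sigma_0\mu$ clean. In the
inner occurrence of $\sigma\mu$, its $\h$'s are the first $E-1$ of $l$. Hence
$A=U^{E-1}$, the word $\sigma'U$ is a proper suffix of $H$, and $\sigma_0$ is
a prefix of $U$. The factor of $\pi$ in (i) has length at least
$|H|-|\sigma'|>|U|$, so $\pi$ is longer than $\h$. By (F1), any occurrence of
$\pi$ in $l$ therefore ends before $H$ does.

Thus, in a redex, a junction whose left remnant is the younger lies before
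the end of $H$. In particular, every word that a copy of $r$ loses on the
left, except the first, contains $A$. So a remnant that has lost its first
$\h$ begins just after a $\h$.

Call a $\h$ \emph{real} if it lies in one remnant. We claim that every late
redex contains at least $E-1$ real $\h$'s. Suppose not. Then two of its
$\h$'s straddle junctions. At a junction at or after the end of $H$, the
right remnant begins with $\sigma$, so it is not wholly in the redex. Only
the last junction can be of this kind. Hence the first $\h$ straddles a
junction, and ends in the remnant preceding the last junction. That remnant
has lost its first $\h$, so it is $U^i\sigma_0\mu\pi'$, and it begins with a
nonempty proper suffix $\zeta$ of $\h$ that completes $H$. If $i>0$, the
second $\h$ of $l$ ends too early. So $i=0$, and the second $\h$ straddles
the last junction. This contradicts (F4).

Each rewrite step creates $E-1$ real $\h$'s, so their number is ultimately
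constant. The first one created ends $|\sigma'U|<|H|$ letters after the start
of the redex. So the list of their positions decreases lexicographically
forever, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:F}]
If $\arg(w)=\eps$, then $wr$ is irreducible. In a suffix of $wr$ in $P^*$
longer than $\pi$, the factor containing the last letter of $\sigma\mu$ would
begin before $r$. This contradicts (ii).

If $w=w'x$ with $x\in X$, then $wr\ra w'r\cdot r[q:]$ with $q=|l|-|x|$.
Normalize $w'r$. A redex must then straddle the junction with $r[q:]$, and
contracting it is one turn of the while loop. When there is none, a suffix in
$P^*$ longer than $\pi$ must begin in $u$. As $P^*$ is closed under prefixes,
this happens iff $ut\in P^*$. The first two claims follow by induction on the
computation, since an undefined call makes an undefined call. By (F1),
letters added on the left of a normal form never affect its suffixes in
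$P^*$, which gives monotonicity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:adequate}]
Suppose that $F$ is defined on admissible arguments. We show that every word
of the forward closure has a normal form whose longest suffix in $P^*$ is a
stack. This holds for $r$, and is preserved by rewriting. If it holds for
$w\beta$, the normal form is $w'\beta$, where $w'$ is that of $w$. Then
$\arg(w')$ is admissible, and Lemma~\ref{l:F} gives the claim for $wr$.
\end{proof}

We collect the remaining tools. Let $s=\lcs(l,r)$, and let $g$ be the first
atom of $\sigma$. Fact (F6) recovers pieces from right to left, in the manner
of Adian's division algorithm~\cite{Ad}.

\begin{lemma}\leavevmode
\begin{enumerate}
\item[(F5)] A nonempty suffix in $P^*$ of a stack begins at an offset, and is
longer than $s$. No stack ends with a word of $\h S^*$. If $\beta$ and
$\beta w$ are in $P$ and are suffixes of a stack, then $w\notin S$.
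\item[(F6)] Let a piece $z$ go from the cut $q$ to the cut $q'$. If $q\le s$,
then $r[:q]$ and $r[:q']$ are suffixes of $l$. If $q>s$, then
$\lcs(r[:q'],l)=|z|+s<q'$.
\item[(F7)] Let $w\alpha\in S$ be a prefix of $r$ with border $\alpha$; this
holds for the heads when $x$ and $xw$ are distinct steps. Then $w$ begins
with $g$. So $w\notin P^*$, and if $|g|\le s$, then $w$ is not comparable
with an offset.
\item[(F8)] Let $E\ge2$. There are at most two clean steps. If there are two,
then $A=U^{E-1}$, and their heads are $eU^{E-1}$ and $eU^E$, with $e\ne\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
(F5) A suffix beginning elsewhere would give a suffix of $r$ in $P^*$ longer
than $\pi$. Every nonempty suffix in $P^*$ ends with the last atom of $\pi$,
which is not a suffix of $l$. The second claim holds because $\pi$ is not a
suffix of a word of $S^*$, and no $\h$ ends in it. For the third, $\beta w$
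has period $|w|$ and ends with the last atom of $\pi$. This atom is
unbordered, so $w$ ends with it.

(F6) By induction, $r[:q]$ and $l$ agree on their last $\min(q,s+1)$ letters.
The pop $lz^{-1}$ agrees with $r$ on its last $s+1$ letters. Both claims
follow.

(F7) The word $w\alpha$ has period $|w|$ and begins with the unbordered word
$g$. The rest follows from (F1) and (F5).

(F8) The head of a clean step is longer than $A$. It is therefore the prefix
of $r$ ending with its $(E-1)$-th or its $E$-th $\h$. If both occur, they
differ by the last entry $U$ of $l$. The shorter is a border of the longer,
which thus has period $|U|$.
\end{proof}

At each cut $q<|\sigma\mu|$ of a live call, there is a nonempty suffix
$\beta$ of the current value $u$ such that $\beta\,r[q:|\sigma\mu|]$ is
comparable with $l$. We call it the \emph{context} at $q$. If a piece starts
at $q$, it is the pop. Otherwise it comes from the factor of $ut\in P^*$ that
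contains the last letter of $\sigma\mu$, and then $\beta\,r[q:|\sigma\mu|]$
is a proper prefix of $l$. In particular, \emph{the token of a live call
contains fewer than $E$ occurrences of $\h$.}

\section{Proof of the structure theorem}

Let $v$ be the last step of the first live call, $\alpha$ its head, $\tau$
its set of cuts, $p=|\alpha|$ and $y=r[p:|\sigma\mu|]$. All earlier values
are $\pi$. So $v$ is a factor of $\pi$ followed by an offset, the contexts of
this call are suffixes of $\pi$, and $\pi t\in P^*$. Hence any call having a
cut in $\tau$ follows $\tau$ from there on, and has the token $t$. If
$y\neq\eps$, let $\beta$ be the context at $p$.

Suppose that $\{t\}$ is not closed. In some computation on an admissible
argument, take the first live call to return with another token. Let $x'$ be
its last step, $\alpha'$ its head, and $\tau'$ its set of cuts. Then
$\tau\cap\tau'=\emptyset$, and all values met before are of the form
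$\pi t^n$.

If $E=1$, both tokens are clean. The head or piece containing the last $\h$
of $\sigma$ ends with it, and gives a common cut. So $E\ge2$, and $\alpha$
contains $E-1$ or $E$ occurrences of $\h$.

Write $t=t^\circ\pi$. If $t^\omega$ is clean, so are all steps and contexts
found in the stacks $\pi t^n$. Otherwise, some $\h$ ends in $t^\circ$. Then
$H$ is a prefix of $\beta_0t^\circ$, where $\beta_0$ is the context at the
last cut of $\tau$. By (F3), a step or context that is not a factor of $\pi$
is then
\[
\text{a step }\beta_0t^\circ\pi',\text{ with }\pi'^{-1}\pi\text{ an offset,}
\qquad\text{or the context }\beta_0t .
\]
If $\beta_0t\in P$, put $l=\beta_0tz_1$. Then $\alpha'$ and all pieces of
$\tau'$ end with $z_1$, and $|\alpha'|>s$ by (F5). Any piece other than $z_1$
has a clean pop, and so contains $A$.

\subsection{Finding the period}

We show that $l=\beta\theta^m$, with $\beta$, $\theta$ and $m$ as in the
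definition of a periodic rule, and that some cut of $\tau'$ is
\emph{aligned}: the factor of $r$ between it and $p$ is a power of $\theta$.

This holds in the following situation:
\begin{equation}\label{e:R}
A=U^{E-1},\quad\text{and $y$ begins with $U$.}
\end{equation}
Indeed, $\beta U$ is then a prefix of $l$ with $\beta$ clean, so $\beta U=H$
and $l=\beta U^E$. Also $\sigma$ has at least $E$ occurrences of $\h$. So the
first one lies in the head or in a piece of $\tau'$, whose end is aligned.

If $|\alpha'|>p$, then $x'$ is clean, and (F8) gives \eqref{e:R}. So suppose
that $|\alpha'|<p$. Let $q$ be the last cut of $\tau'$ before $p$, $\beta'$
its context, and $\rho=r[q:p]$. Then $\rho$ ends with $\h$, and $\beta'\rho$
is a proper prefix of $l$. Let $z$ be the head or piece of $\tau'$ that ends
at $q$. Both $z$ and $z\rho$ are suffixes of $l$, so $z\rho$ has period
$|\rho|$.

The context $\beta'$ is clean. Otherwise $\beta'=\beta_0t$, the word $\rho$
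is a prefix of $z_1$, and $z_1\rho$ has period $|\rho|$. Then
$z_1\rho=\rho z_1$, so $\beta_0t$ ends with $\h$, against (F5).

\paragraph{First case: $A=U^{E-1}$ for some entry $U$.}
As $\beta'\rho$ ends with a $\h$ of $l$, the word $y$ is comparable with $U$.
By \eqref{e:R}, we may suppose that it is a proper prefix of $U$. Then $\tau$
has no piece, and $t^\circ=y$.

Suppose that $t^\omega$ is clean. By (F8), $\alpha'=eU^{E-1}$ and
$\alpha=eU^E$. Every piece contains a $\h$, so $q=|\alpha'|$ and $\rho=U$.
Thus $l=\beta'U^E$ with $\beta'=ve$. The word $e$ is a suffix of $l$ and of a
stack, so $|e|\le s$. Since $v$ is followed in $\pi$ by an offset, $\beta'$
is shorter than $\pi$. We take $\beta=\beta'$ and $\theta=U$.

Suppose that $t^\omega$ is not clean. Then $H=\beta\zeta$, where $\zeta$ is a
clean prefix of $y$, and so of $U$. If $q$ were the end of a $\h$, it would
be followed by $U$. By (F3), $\beta U$ would be a prefix of $l$, and the
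second $\h$ would end too early. So $z$ is clean, and $l=\beta y\pi'z$ for a
prefix $\pi'$ of $\pi$. Hence $E=2$ and $U=\zeta^{-1}y\pi'z$. This
contradicts (F4).

\paragraph{Second case: the entries of $A$ are not all equal.}
By (F8), $x'$ is not clean, so $t^\omega$ is not. Then $\beta'$ is a suffix
of $\pi$. We make three observations.
\begin{itemize}
\item The head and the pieces of $\tau'$ up to $q$ have at most $E-2$
occurrences of $\h$ each. Otherwise one of them would occur in $l$ both as a
suffix and one entry earlier, and all entries of $A$ would be equal. So these
pieces are all $z_1$, and $l=\beta_0t^\circ\pi'z$ for a prefix $\pi'$ of
$\pi$.
\item The number $k$ of $\h$'s in $\rho$ is at most $E-2$. Otherwise they
would be both the first $E-1$ and the last $E-1$ of $l$, with the same
consequence.
\item The word $z$ contains $\h$. Otherwise, by the previous point,
$\alpha'$ contains $\h$, and $\alpha'=wz_1$ with $w$ an offset and $z_1$
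clean. The atoms of $\alpha'$ before its final $\h$ would form a prefix of
$w$, so $\alpha'=\h$ by (F1). Then $r$ cannot begin with a proper suffix of
$\h$, so $\alpha$ has $E$ occurrences of $\h$, and $k=E-1$.
\end{itemize}
Thus $\rho$ consists of the last $k$ entries of $l$. Write
\[ H=\beta'\rho_1=\beta y_1,\qquad \rho=\rho_1\rho_2,\qquad y=y_1y_2 . \]
The word $A$ is comparable with $y_2$ and with $\rho_2y_1y_2$. So
\begin{equation}\label{e:pre}
\text{the shorter of $A$ and $\rho_2y_1y_2$ is a prefix of }
(\rho_2y_1)^\omega .
\end{equation}
By (F3), neither of $\rho_1$ and $y_1$ is a proper prefix of the other. We
prove that $\rho_1=y_1$.

Let $k'$ be the number of $\h$'s in $y_1\rho_2$. If $k'\geq1$, it suffices to
find $\min(k,k')$ consecutive entries common to $\rho^\omega$ and
$(y_1\rho_2)^\omega$. Indeed, one of the multisets of entries of
$\rho_1\rho_2$ and $y_1\rho_2$ then contains the other. If $k=k'$, the
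suffixes $\rho_1$ and $y_1$ of $H$ have the same length, and are equal. If
$k\ne k'$, exactly one of them is clean, say $y_1$, and $\rho_2$ begins with
$U_1$. The inclusion gives $y_1U_1\in\{\rho_1,U_1\}$, so $y_1$ is a proper
prefix of $\rho_1$, which is excluded. The case where $\rho_1$ is clean is
symmetric.

If $A$ is a prefix of $\rho_2y_1y_2$, then $k'\ge1$, and by \eqref{e:pre} the
last $k$ entries of $A$ are such common entries. Otherwise $\tau$ has no
piece, $t^\circ=y$, and $A=y_2\pi'z$. Let $U_b$ be the first entry of $A$
that ends after $y_2$.

By \eqref{e:pre}, $U_1,\dots,U_{b+k'-1}$ are consecutive entries of
$(y_1\rho_2)^\omega$, with the exception of $U_1$ when $y_1$ is clean. On the
other hand, $z$ begins in $U_b$, and $z\rho$ has period $|\rho|$. So
$U_{i-k}=U_i$ for $i\ge b+2$, and also for $i=b+1$ if $z$ contains the whole
$\h$ of $U_b$. The entries from $U_{b+2-k}$ to $U_{b+k'-1}$ are therefore
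common, with the same exception. There are $k+k'-2$ of them. This is enough,
except in the two following situations.

\emph{The word $y$ is clean,} that is, $b=1$ and $y_1$ is clean. This
includes $k'=0$. As $z$ has at most $E-2$ occurrences of $\h$, we have
$z=eU_2\cdots U_{E-1}$ with $e$ a proper suffix of $\h$, and $k\le2$. If
$k=1$, then $U_1$ ends with $\rho$, so $\rho_2=\eps$. Then $U_1$ begins with
$y$, against (F4). If $k=2$, the entries of $\rho$ are $U_1$ and $U_2$ in
some order, so $\rho_2=U_1$ and $\rho_1=U_2$. Then $y_1$ is a proper prefix
of $\rho_1$. So this situation does not arise.

\emph{The word $y$ is not clean and $k=k'=1$.} Then $U_b=y_1\rho_2$, and the
following entries are equal to $\rho$. If $z$ contains the $\h$ of $U_b$,
then $U_b=\rho$ and we are done. Otherwise $z=e\rho^{E-1-b}$ with $e\in S$.
The occurrence of $z$ that ends at $q$ begins after a $\h$ or at the
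beginning of $\alpha$. In $l$, it therefore begins no later than $U_b$. So
$U_b=w\rho$ with $w$ a suffix of $e$. Then $y_1=w\rho_1$ and
$\beta'=\beta w$, and $w=\eps$ by (F5).

Hence $\rho_1=y_1$. The prefix in \eqref{e:pre} has period $|\rho|$. Either
it is $A$, or it contains $U_b$ and overlaps $z\rho$ by at least $|\rho|$
letters. So $\rho_1A$ has period $|\rho|$, and it begins and ends with
$\rho$. It is thus $\theta^m$, where $\theta$ is the primitive root of $\rho$
and $m\ge2$. The cut $q$ is aligned.

\subsection{Identifying the kind}

First, $y$ is a prefix of $\theta^\omega$. Suppose that it first differs from
$\theta^\omega$ at position $i$ of $r$. Let $\zeta=\beta^{-1}H$, a prefix of
$\theta$. At an aligned cut at least $|\zeta|$ letters before $i$, the
context is $\beta$ by (F3). So a piece $\theta^m$ starts there, and ends no
later than $i$. Both $\tau$ and $\tau'$ then contain the last aligned
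position up to $i$, a contradiction. It follows that $t=\theta^jV$ with
$j<m$.

If there are two clean steps, (F8) gives $\theta=U$ and $m=E$, and the rule
is periodic of the first or of the second kind. Suppose that there is only
one. We show that $|\alpha'|$ is aligned. Otherwise a piece $z'$ of $\tau'$
goes from a cut $q_1$ that is not aligned to an aligned cut
$q_2=p+i|\theta|$, with $i\neq0$.
\begin{itemize}
\item If $q_1\le s$, then $|\alpha'|\le s$, so $z_1$ does not exist and the
pop is clean. By (F6), $r[:q_2]$ is the head of a second clean step.
\item If $q_1>s$, note that $r[:q_2]$ is a suffix of $\beta\theta^{m+i}$, and
that $\lcs(\beta,\theta)=s$. By (F6), $z'=\theta^m$ if $i>0$, and then $q_1$
is aligned. If $i<0$, then $z'=\theta^{m+i}$ and the pop ends with $\h$.
\end{itemize}
Each possibility is excluded. Now $x'$ is not clean, so
$x'=\beta\theta^jW$ with $W=\theta'\pi'$, where $\pi'^{-1}\pi$ is an offset.
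No $\h$ ends in $\pi'$, so $|W|<|\theta|$. Since $W\alpha'=\theta^{m-j}$ and
$|\alpha'|$ is aligned, $W\sigma\mu$ is a prefix of $\theta^\omega$. The rule
is of the first kind. \qed

\section{The thin rules}

\begin{proof}[Proof of Theorem~\ref{t:thin}]
If the rule does not terminate, there is an infinite sequence of nested calls
on suffixes of chains. Two of them are on the same chain, the later one being
at least as long. This gives a loop.

Loops can be enumerated. It remains to define certificates of termination
that can be enumerated and checked, and to show that a terminating rule has
one. For an infinite chain $\xi$, let $\xi_n$ be its suffix with $n$ steps.

\emph{Certificates.} A certificate consists of an integer $N$ and a function
$\hat F$. The integer exceeds the lengths of the finite chains, and the
$\xi_N$ are distinct. On arguments with fewer than $N$ steps, $F$ is defined,
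its computations are part of the certificate, and $\hat F=F$. For
$N\le n\le\infty$, $\hat F(\xi_n)$ is the suffix of length $h_\xi(n)$ of a
word $O_\xi$. This word is finite, or left-infinite and ultimately periodic,
and $h_\xi$ is Presburger-definable or equal to $\infty$.

To \emph{simulate} $\xi_n$ is to run the definition of $F(\xi_n)$, answering
calls with $\hat F$. The final test is read as: $ut$ has a suffix in $P^*$
longer than $t$. We require that:
\begin{enumerate}
\item $\hat F$ is monotone for the suffix ordering;
\item for finite $n\ge N$, the simulation of $\xi_n$ only calls suffixes of
chains, and returns a suffix of $\hat F(\xi_n)$;
\item there is no cycle of at most $|\Omega|$ finite arguments, with at least
$N$ steps each, in which the simulation of each calls an argument ending with
the next.
\end{enumerate}
A simulation makes boundedly many calls, on suffixes of ultimately periodic
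words. So these conditions are sentences of Presburger arithmetic, and are
decidable.

\emph{A certificate implies termination.} If answers are extended to the
left, every piece remains available. If a call was live, (F1) shows that no
new piece appears. So by induction, $F(d)$ is a suffix of $\hat F(d)$ when it
is defined, and each true call is a suffix of a simulated call. Suppose that
$F$ is undefined somewhere. On each chain where this happens, take the
shortest undefined suffix. Each of them makes an undefined call, and we get a
cycle excluded by (3).

\emph{The growth of $F$.} Suppose now that the rule terminates. Let $O_\xi$
be the limit of the $F(\xi_n)$. For large $n$, the pops and the token of
$F(\xi_n)$ are fixed, and each of its calls is constant or grows without
bound along a fixed chain. Call $\xi$ \emph{unbounded} if $O_\xi$ is
infinite. Then its steps are productive, and all its calls grow along
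unbounded chains. Also $O_\xi=O_{\xi'}t'$, where $\xi'$ is the chain of the
last call and $t'$ the token. Hence $O_\xi$ is ultimately periodic.

\emph{Under (a)}, all pops are suffixes of $\pi$, so pops and tokens only
depend on the last step. Measure arguments in steps and stacks in tokens.
When a limit word is factored into steps followed by a pop, each token
contains the beginning of one of these factors. So the size of an unbounded
later argument increases strictly with the size of the stack it is read from.
By induction on computations, the size $f_\xi(n)$ of $F(\xi_n)$ is strictly
increasing for unbounded $\xi$. So either $f_\xi(n)-n$ is ultimately
constant, or it tends to infinity. In the first case, $|F(\xi_n)|$ is
Presburger-definable. In the second we call $\xi$ \emph{fast}. An unbounded
chain that calls a fast chain is fast.

\emph{Under (b)}, we show that $|F(\xi_n)|$ is always Presburger-definable,
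and we call no chain fast. Here we measure in letters. Let $f_\xi(n)$ be the
length of the value of $F$ on the longest suffix of $\xi$, made of whole
steps, with at most $n$ letters. The unbounded chains are the shifts of one
chain, whose period has $L$ letters. For large $n$, $f_\xi(n)$ is obtained
from $n$ by a fixed composition of translations and of functions $f_{\xi'}$.
Going through one period gives $f_\xi(n+L)=T(f_\xi(n))$, where $T$ is
composed of translations and of the $f_{\xi'}$ of the later calls. If there
is no later call, $T$ is a translation and we are done.

Otherwise, note that a computation of size $n$ makes no call of size $n+L$ or
more on these chains, for this would give a loop. Every value is passed to a
later call within one period. So all $f_\xi(n)-n$ are bounded above. Let $C$
bound the increase caused by any segment of the composition $T$. Suppose that
$f(n)\le n-2C$ for a function $f$ occurring in $T$ and for arbitrarily large
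$n$. Then $T(n-C)\le n-C$ for these $n$. As $T$ is monotone, $f_\xi$ would be
bounded. So $f(n)-n$ is bounded for the functions in $T$. Every other $f_\xi$
is obtained from one of these by going through part of a period, so all
$f_\xi(n)-n$ are bounded.

Now unfold the recursion from size $n$ until all calls have size less than
$n$. These sizes are at least $n-C'$, for a constant $C'$. So the differences
$f_\xi(n)-n$ are determined by the differences at the $C'$ previous sizes, in
a way that does not depend on $n$. They are therefore ultimately periodic.

\emph{Termination gives a certificate.} Take $N$ large. For $n\ge N$, set
$\hat F(\xi_n)=O_\xi$ if $\xi$ is fast or $n=\infty$, and
$\hat F(\xi_n)=F(\xi_n)$ otherwise. The simulated values lie between the true
ones and their limits, and they are exact for unbounded chains that are not
fast. This gives (1) and (2).

In a cycle as in (3), each edge is a call that grows without bound, because
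$N$ is large. If no fast chain is called before any of these calls, they are
true calls and form a loop. Otherwise (a) holds. Follow the same edges with
true calls, starting from a very long argument. Each operation loses at most
a constant, and a fast one gains arbitrarily much. We come back to the same
chain with a longer argument, which is again a loop. So (3) holds.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:single}]
For each offset, factor into steps, from right to left and as far as
possible, the part of $\cdots ttt$ that precedes it. These chains form
$\Omega$, and their finite suffixes are the admissible arguments. Suppose
that (a) fails. Then $|l|>|t|+s$ by (F5). We prove (b).

All live calls have the same last cut. By (F6), going backwards, they have
the same cuts until a cut $q$ such that $r[:q]$ is a suffix of $l$. Their
head is then $r[:q]$, or has length at most $s$. So at most one productive
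step, say $x$, has a head longer than $s$. The others are longer than $t$,
and we call them \emph{long}. If there is no long step, (b) is clear.

Otherwise $|g|\le s$. By (F7), at most one step of a chain can begin at a
given offset, so infinite chains are purely periodic. All long steps begin
with the same $|t|$ letters, so they are preceded in $\cdots ttt$ by the same
infinite word. Hence the infinite chains containing a long step are shifts of
one another. The only other candidate is $\cdots xxx$. If it is a chain, the
word $\cdots ttt$ has period $x$. Long steps begin with $x$, so they are
preceded by $\cdots xxx$, and lie on no purely periodic chain.
\end{proof}

\section{The periodic rules}

For $j<m$, the word $\beta\theta^j\theta'$ is in $P$, so
$\pi\theta^jV\in P^*$. Consider a step in a stack that contains a $\h$,
ending in a token $\theta^jV$. By (F3), the step begins with the $\beta$ that
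precedes this token. There is thus only one such token, and
\begin{equation}\label{e:big}
\text{the step is a prefix of $\beta\theta^jV^\omega$ that ends at an offset.}
\end{equation}

\subsection{The second kind}

\begin{proof}[Proof of Proposition~\ref{p:second}]
Here $m=E$, the word $V^\omega$ is clean, and $|g|\le|e|\le s$. The clean
steps are $v_1=\beta e^{-1}$ and $v_2=\beta\theta e^{-1}$. As $\sigma$
contains at least $E$ occurrences of $\h$, a live call has a cut after a
$\h$. From there on its pieces are $\theta^m$, so $\T$ is closed.

By \eqref{e:big}, any other step of an admissible argument is
$\beta\theta^jW$, with $W$ a prefix of $V^\omega$. Its head $\alpha'$ is not
of the form $e\theta^i$, since the rule is not of the first kind. So
$\alpha'$ is clean, $j=m-1$ and $W\alpha'=\theta$. By (F7), there is at most
one such step. We call it $x_*$.

At most one clean step ends at a given offset, since $X$ is a suffix code. No
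clean step $x$ ends at the same offset as $x_*$. Indeed, $x$ is not a suffix
of $x_*$, so it would end with $W$. Then $x\alpha'$ would be a prefix of $l$
ending with its first $\h$. So $x=\beta W$, and the rule would be of the
first kind. Each offset thus determines the step that can end there, and
hence a chain. These chains form $\Omega$.

Suppose that (a) fails. If the prefix $ut'$ is clean, then $t'=V$. If not, it
contains a wall, and $\beta V$ is a prefix of $H$. In both cases
$|H|>|V|+s$, so $|v_2|>|V|$. All occurrences of $v_2$ in $V^\omega$ then have
the same surroundings.

Suppose first that $x_*$ is absent or not productive. An infinite chain of
clean steps is purely periodic, by (F7). It contains $v_2$. Otherwise
$V^\omega$ has period $v_1$, and as it contains $\beta=v_1e$, a power of
$v_1$ begins with $e$, against (F1). So this chain is unique up to shift.

Suppose now that $x_*$ is productive. We claim that $|\alpha'|<|e|$.
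Otherwise, in a live call, some piece goes from a prefix $eu$ of $r$ to a
prefix $e\theta^i$, where $u$ is a nonempty proper prefix of $\theta$ and
$i\le m$. Since $e\theta^i$ is a suffix of $l$, (F6) gives $|eu|\le s$ and
$u\in S$. The pop is $\beta\theta^{m-i}u$, which contradicts (F5).

So $e=w\alpha'$, and $\beta W=v_2w$ is a factor of $V^\omega$. Every $v_2$ in
$V^\omega$ is followed by $w$, and so by (F7) it does not end at an offset.
An infinite chain therefore has the form
$\cdots(x_*v_1^i)(x_*v_1^i)\,x_*v_1^{i'}$. The word $x_*v_1^i$ ends at the
offset $\beta=v_1e$, so it cannot be followed by the step $v_1$. Hence
$i'\le i$, and (b) holds.
\end{proof}

\subsection{The first kind}\label{a:first}

\begin{proof}[Proof of Proposition~\ref{p:first}]
Write $Wr=\theta^cV$. Since $\sigma\mu$ is not an inner factor of $l$, we
have $c\ge m$. So the words $x_j=\beta\theta^jW$, for $0\le j<m$, are steps.

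\emph{Every step of an admissible argument is clean or is some $x_j$.} Take a
step as in \eqref{e:big}. It is comparable with $x_j$. If they end in the
same token, they are equal by (F7). Otherwise, the longer one contains a
second $\beta\theta'$. By (F3), $V^\omega$ is clean, and so is $x_0$. If
there are two clean steps, then $|g|\le s$ by (F8), and (F7) gives a
contradiction. If not, $x_0$ is the step $v$ of the first live call, so
$|\beta W|<|V|$. Then $x_j$ is the shorter one, and it ends before the
$\beta$ that ends its token. It is therefore followed by arbitrarily long
words of $P^*$, again against (F7).

The head of a clean step ends with $\theta$. So for each of these steps $x$,
the rest of $r$ after the head is $\theta^{a(x)}V$. With $a_0=c-m$, we have
$a(x_j)=a_0+j$, and $a(x)\le a_0$ for clean $x$. A call ending with $x$ makes
$\lfloor a(x)/m\rfloor$ later calls, all with pop $\beta$. It is live, with
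token $\theta^{a(x)\bmod m}V$. In particular, $\T$ is closed. If $a_0=0$,
there are no later calls and the rule terminates. We suppose that $a_0\ge1$.

We will use the following remark. In an adequate set, a subset that is closed
under calls and contains the arguments of all later calls is adequate.

Let $\xi$ be the chain obtained by factoring $\cdots VVV\beta^{-1}$ from the
right. Its steps are followed in $V^\omega$ by arbitrarily long words of
$P^*$. By (F7), it is finite or purely periodic. From $\xi$ we can compute
the least $K$, if there is one, such that
\[ V^K=Wd\beta,\qquad d=d_1\cdots d_{K'-1},\quad d_i\in X . \]
If there is none, no later argument crosses a wall. All of them are suffixes
of $\xi$, and the rule is thin by (b).

Suppose that $K$ exists. The words $x_jd$ are called \emph{blocks}, and the
suffixes of products of blocks are called \emph{regular}. Number the tokens
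of a stack from the right, by \emph{depth} $1,2,\dots$ Every later argument
is regular. Each of its blocks accounts for $K$ tokens, and it cannot cross a
wall whose depth is not a multiple of $K$. The prefixes of regular arguments
form an adequate set $\A$. Contracting the redexes from right to left gives
\begin{equation}\label{e:macro}
V^K\theta^m\ \ra^+\
\theta^cV\,\theta^{a(d_1)}V\cdots\theta^{a(d_{K'-1})}V .
\end{equation}

\emph{Case 1: $K'\le K$, and no $d_i$ makes a later call.} This includes
$K'=1$. Count the initial $\pi$ of a stack as a token. We show by induction
on $n$ that, on a regular argument with $n$ complete blocks, $F$ returns at
most $(n+1)K'$ tokens. This is clear for $n=0$. For an argument $d'x_jd$, the
value $F(d')$ has at most $nK'\le nK$ tokens, while $n$ blocks need $nK+1$
tokens. So each later call has fewer than $n$ blocks, and again returns at
most $nK'$ tokens. Then $K'$ tokens are appended. The rule terminates.

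\emph{Case 2: the right-hand side of \eqref{e:macro} is $\theta^cGuG$, where
$G=V^K$ and $u\in\{\theta,G\}^*$.} This includes $K=1<K'$. For every
$w\in\{\theta,G\}^*$, induction on $w$ gives
$w\theta^m\ra^*\theta^mw'$ with $w'\in\{\theta,G\}^*$. Hence
$w\theta^{km}\ra^*\theta^{km}\cdots$, and then
$G\theta^{km}\ra^*\theta^{kc}\cdots$ by induction on $k$. So
\[
G\theta^{(m+1)m}\ \ra^+\ \theta^cGuG\theta^{mm}\ \ra^*\
\theta^cGu\,\theta^{cm}\cdots\ \ra^*\ \theta^cG\theta^{cm}\cdots
\]
This is a loop, since $c>m$.

In the remaining cases $K,K'\ge2$. Then $V^\omega$ is clean, for otherwise
$d$ would contain $x_0$ and $K$ would be $1$. By (F8), each $d_i$ is $x_0$ or
has $a(d_i)=a_0-1$.

\emph{Case 3: all $a(d_i)\ge1$, and the last step of $d$ has the token $V$.}
Every call with token $V$ makes a later call. By induction, the values on
regular arguments are of the form $\pi V^n$. Hence every value on $\A$ is of
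this form or ends with a wall. As $K\ge2$, all later arguments are suffixes
of $\xi$, and the rule is thin by (b).

\emph{Case 4: all $a(d_i)\ge1$, and the token of the last step of $d$ is a
wall.} The value on a regular argument is $\pi$ or ends with a wall. So all
later calls of an argument $d'x_j\in\A$ have the argument
$\arg(\pi\beta^{-1})$. If there is such a call, $F(d'x_j)$ does not depend on
$d'$. If there is none, $F(d'x_j)$ is $F(d')$ followed by a wall, and no
later argument can reach beyond the final $\pi$ of $F(d')$. Thus, for a
prefix $d''$ of $d$, the later calls of $d'x_jd''$ are those of $x_jd''$.

So there are finitely many later arguments, and an infinite sequence of
nested calls repeats one of them, which gives a loop. Moreover the rule
terminates iff $F$ is defined on the $m$ blocks. This is decided by running
$F$ on them until it stops or repeats.

\emph{Case 5: some $a(d_i)=0$, and Cases 1 and 2 do not apply.} Then $a_0=1$,
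only $x_{m-1}$ makes a later call, and $K'>K$. Read from the right, the value
on a regular argument consists of \emph{groups} of $K'$ tokens: those of $d$,
and then that of some $x_j$. The last group may be incomplete.

Suppose that $d$ contains $x_0$, whose token is a wall. Since Case~2 does not
apply, two complete groups contain a wall whose depth is not a multiple of
$K$. So later arguments have a computable bound on their length, and we
conclude as in Case~4.

Otherwise, $K$ does not divide $K'$, and in these values the walls only occur
at depths that are multiples of $K'$. Let $d'x_{m-1}$ be a prefix of a later
argument. Then $d'$ is read from a sequence of groups, whose token at depth
$K<K'$ is not a wall. So the last block of $d'$, if complete, is $x_0d$. The
value $F(d')$ therefore has its first wall at depth $K'$, or has no wall. The
later argument of $d'x_{m-1}$ then crosses no wall. It does not contain
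$x_{m-1}$, and so makes no later call. Hence $F$ is defined on all later
arguments, and the rule terminates.
\end{proof}

\end{document}
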